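\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Gdim}{\operatorname{Gdim}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lo}{\otimes^{\mathrm L}}
\newcommand{\cD}{\mathcal D}
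\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\bA}{\overline A}
\newcommand{\bT}{\overline T}

\begin{document}

\title{On Gorenstein stratified algebras with arbitrary strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz and Marczinzik characterised the Gorenstein algebras among the properly stratified ones by the equality of the characteristic tilting and cotilting modules. We extend this to stratified algebras whose strata satisfy Gorenstein symmetry and whose layers have finite projective dimension on at least one side. The first hypothesis can be removed if and only if the Gorenstein symmetry conjecture holds: we show that every one-sided Gorenstein algebra is a diagonal block of a Gorenstein triangular matrix algebra. The second can be removed for strata satisfying the generalised Auslander--Reiten condition, but not in general. For fully stratified Gorenstein algebras we also compute the exact distance between the two characteristic modules.
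\end{abstract}

\maketitle

\section*{Introduction}

A stratification in the sense of Cline, Parshall and Scott \cite{CPS} builds a finite dimensional algebra in finitely many steps, each of which adjoins a stratifying ideal. We call these ideals the \emph{layers} and the associated corner algebras the \emph{strata}. An algebra is fully stratified if its layers are projective on both sides, and properly stratified if in addition its strata are local. Such an algebra has a characteristic tilting module $T$ and a characteristic cotilting module $C$. Results such as the formula of Mazorchuk and Ovsienko for the finitistic dimension \cite{MO} require that $T=C$. For properly stratified algebras, Cruz and Marczinzik \cite[Theorem 2.2]{CM} proved that this happens exactly when the algebra is Gorenstein.

Their theorem has been extended in two directions. Brundan and Stroppel \cite{BS} showed that a fully stratified algebra has $T=C$ if and only if it is Gorenstein and its strata are selfinjective. Chen, Cruz and Koenig \cite[Theorem A]{CCK} showed that a Gorenstein algebra with local strata is properly stratified as soon as all its layers are projective on the same side. In both results the strata end up selfinjective and the layers projective on both sides.

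We ask how far the characterisation extends among all stratified algebras. A general stratum has many tilting modules, and each choice of tilting modules for the strata gives its own candidate for $T$. It is a complex in general, and we call it a \emph{characteristic silting complex}. Characteristic cosilting complexes are dual. For a properly stratified algebra, $T$ and $C$ are the only such complexes up to multiplicities. We say that an algebra satisfies \emph{Gorenstein symmetry} if its left and right selfinjective dimensions are both finite or both infinite. This holds for local algebras, for algebras with finite finitistic dimension on both sides and for algebras with an anti-automorphism. Our main result is the following.

\begin{theorem*}[\ref{main}]
Let $A$ be a stratified algebra whose strata satisfy Gorenstein symmetry and each of whose layers has finite projective dimension on at least one side. Then $A$ is Gorenstein if and only if its characteristic silting complexes exist and are the same as its characteristic cosilting complexes. No condition on a layer is needed when its stratum satisfies the generalised Auslander--Reiten condition.
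\end{theorem*}

If every layer is projective on some side, which may vary with the layer, the common complex can be chosen to be a module. For local strata we obtain a common generalisation of the results of \cite{CM} and \cite{CCK} quoted above (Corollary \ref{local}). The theorem of Brundan and Stroppel is the case $d=0$ of the next result.

\begin{theorem*}[\ref{distance}]
Let $A$ be a fully stratified Gorenstein algebra, and let $d$ be the largest Gorenstein dimension of a stratum. Then the shortest $\add T$-resolution of $C$ and the shortest $\add C$-coresolution of $T$ both have length $d$.
\end{theorem*}

One would like to have the main theorem without either of its hypotheses. The remaining results determine what stands in the way. The Gorenstein symmetry conjecture asserts that every algebra satisfies Gorenstein symmetry. The following theorem shows that the hypothesis on the strata is not an artefact of our proof.

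\begin{theorem*}[\ref{realisation}, \ref{equivalence}]
An algebra $B$ has finite left selfinjective dimension if and only if there is a Gorenstein algebra of the form $\left(\begin{smallmatrix}B&M\\0&H\end{smallmatrix}\right)$. Consequently, the main theorem holds without the hypothesis on the strata if and only if the Gorenstein symmetry conjecture is true.
\end{theorem*}

We do not decide that conjecture. The hypothesis on the layers, on the other hand, cannot be removed, even when the strata are local.

\begin{theorem*}[\ref{counter}, \ref{dihedral}]
Over any field that is not algebraic over a finite field, there is a Gorenstein algebra with two simple modules and a stratification with local strata that has neither a characteristic silting nor a characteristic cosilting complex. Its quotient by the upper layer can be chosen to be non-Gorenstein.
\end{theorem*}

\section{Preliminaries}

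Algebras are finite dimensional over a field $K$, and modules are finitely generated right modules unless we say otherwise. We write $D=\Hom_K(-,K)$. The derived category of all $A$-modules is $\cD(A)$. Its subcategory of complexes with finite dimensional total cohomology is $\cD^b(A)$, and $\cD^{\le0}$, $\cD^{\ge0}$ consist of the complexes with cohomology in the indicated degrees. Put
\[
\cP(A)=\thick A,\qquad \cI(A)=\thick DA .
\]
A module lies in $\cP(A)$, respectively $\cI(A)$, if and only if it has finite projective, respectively injective, dimension. A functor \emph{preserves $\cP$} if it sends $\cP$ of its source into $\cP$ of its target, and similarly for $\cI$.

\subsection{Gorenstein algebras and silting objects}

The algebra $A$ is \emph{Gorenstein} if $\cP(A)=\cI(A)$. This property is invariant under derived equivalence \cite{Hap}. The Gorenstein dimension $\Gdim A=\pd DA=\id A$ is then an upper bound for all finite projective dimensions of modules. We call $A$ \emph{one-sided Gorenstein} if one of $\cP(A)$, $\cI(A)$ contains the other. We use two left-right symmetric conditions on $A$.
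\begin{itemize}
\item[(GS)] If $A$ is one-sided Gorenstein, then $A$ is Gorenstein.
\item[(AR)] Every left or right $A$-module $N$ with $\Ext^p(N,N\oplus A)=0$ for $p\gg0$ has finite projective dimension.
\end{itemize}
The first is Gorenstein symmetry. It holds when both finitistic dimensions of $A$ are finite \cite[Proposition 6.10]{AR}. This includes local algebras, whose finitistic dimensions are zero. The second is the generalised Auslander--Reiten condition. It holds for instance for representation-finite algebras, group algebras and commutative complete intersections. Taking $N=DA$ shows that (AR) implies (GS).

A module $U$ without self-extensions is \emph{tilting} if $\thick U=\cP(A)$ and \emph{cotilting} if $\thick U=\cI(A)$. These conditions are equivalent to the usual definitions.

Let $M\in\cD^b(A)$ satisfy $\Hom(M,M[p])=0$ for $p>0$. Let $\cL(M)$ and $\cR(M)$ be the closures under extensions and direct summands of $\{M[-p]\}_{p\ge0}$ and $\{M[p]\}_{p\ge0}$, respectively. Inside $\cD(A)$ put
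\begin{align*}
M^\perp&=\{Y\mid \Hom(M,Y[p])=0\text{ for }p>0\},\\
{}^\perp M&=\{X\mid \Hom(X,M[p])=0\text{ for }p>0\}.
\end{align*}
Clearly $\Hom(X,Y[p])=0$ whenever $X\in\cL(M)$, $Y\in M^\perp$ and $p>0$.

\begin{lemma}\label{silting}
Let $M$ be as above.
\begin{enumerate}
\item We have $\cL(M)={}^\perp M\cap\thick M$, $\cR(M)=M^\perp\cap\thick M$ and $\cL(M)\cap\cR(M)=\add M$.
\item If $M\in\cP(A)$, every $Z\in\cD^b(A)$ fits into a triangle $L\to Z\to R[1]\to L[1]$ with $L\in\cL(M)$ and $R\in M^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), see \cite[Proposition 2.23]{AI} and its dual, applied in $\thick M$. For (2), the spaces $\Hom(M,Z[p])$ are finite dimensional and vanish for $p\gg0$. If they vanish for all $p\ge0$, take $L=0$. Otherwise let $s\ge0$ be the last degree in which they do not. The cone $Z'$ of a right $\add(M[-s])$-approximation of $Z$ satisfies $\Hom(M,Z'[p])=0$ for $p\ge s$. Induction on $s$ and the octahedral axiom finish the proof.
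\end{proof}

\subsection{Stratified algebras}

Let $e\in A$ be an idempotent, and put $B=eAe$ and $\bA=A/AeA$. The ideal $AeA$ is \emph{stratifying} if multiplication $Ae\otimes_BeA\to AeA$ is bijective and $\Tor^B_p(Ae,eA)=0$ for $p>0$. Equivalently, restriction $\iota_*\colon\cD(\bA)\to\cD(A)$ is fully faithful. This is automatic if $AeA$ is projective on one side. A stratifying ideal gives a recollement with adjoint triples $(\iota^*,\iota_*,\iota^!)$ and $(j_!,j^*,j_*)$, where
\begin{gather*}
\iota^*=-\Lo_A\bA,\qquad \iota^!=\RHom_A(\bA,-),\\
j_!=-\Lo_BeA,\qquad j^*=(-)e,\qquad j_*=\RHom_B(Ae,-).
\end{gather*}
See \cite[2.1]{CPS} and \cite[Section 3]{CCK} for these facts. Thus $\iota^*\iota_*$, $\iota^!\iota_*$, $j^*j_!$ and $j^*j_*$ are isomorphic to identity functors, the composites $j^*\iota_*$, $\iota^*j_!$ and $\iota^!j_*$ vanish, and there are triangles
\begin{equation}\label{triangles}
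j_!j^*X\to X\to\iota_*\iota^*X\to,\qquad \iota_*\iota^!X\to X\to j_*j^*X\to .
\end{equation}
We call $AeA$ \emph{right finite} or \emph{left finite} if it has finite projective dimension as an $A$-module on that side.

\begin{lemma}\label{finite}
Let $AeA$ be a stratifying ideal.
\begin{enumerate}
\item We have $\pd (AeA)_A=\pd (Ae)_B$ and $\pd{}_A(AeA)=\pd{}_B(eA)$.
\item The functors $j_!$ and $\iota^*$ preserve $\cP$, and $j_*$ and $\iota^!$ preserve $\cI$. In particular, $\iota_*X\in\cP(A)$ implies $X\in\cP(\bA)$, and likewise for $\cI$.
\item The ideal is right finite if and only if $\iota_*$ preserves $\cP$, if and only if $j^*$ preserves $\cP$. The same holds with ``left'' and $\cI$ in place of ``right'' and $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjunction gives $\RHom_A(AeA,Y)\cong\RHom_B(Ae,Ye)$, and every $B$-module has the form $Ye$. This proves the first formula in (1), and the second is symmetric. Parts (2) and (3) follow from (1) and the formulas
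\begin{gather*}
j_!B=eA,\qquad \iota^*A=\bA,\qquad j^*A=Ae,\\
j_*DB=D(Ae),\qquad \iota^!DA=D\bA,\qquad j^*DA=D(eA).\qedhere
\end{gather*}
\end{proof}

\begin{definition}
Let $1=e_1+\dots+e_n$ be a sum of orthogonal idempotents, not necessarily primitive. Put
\[
A_i=A/A(e_{i+1}+\dots+e_n)A,\qquad J_i=A_ie_iA_i,\qquad B_i=e_iA_ie_i .
\]
We say that $A$ is \emph{stratified}, with \emph{layers} $J_i$ and \emph{strata} $B_i$, if each $J_i$ is a non-zero stratifying ideal of $A_i$. It is
\begin{itemize}
\item \emph{mixed stratified} if each $J_i$ is projective over $A_i$ on at least one side;
\item \emph{standardly stratified} if each $J_i$ is projective as a right $A_i$-module;
\item \emph{fully stratified} if each $J_i$ is projective over $A_i$ on both sides.
\end{itemize}
\end{definition}

Mixed stratified algebras go back to \cite{ADL} and are called $\varepsilon$-stratified in \cite{BS}. When the $e_i$ are primitive, the strata are local, and the last two classes are the standardly stratified and the properly stratified algebras of \cite{CM} and \cite{CCK}.

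For a stratified algebra we have adjoint pairs $(\Delta_i,\phi_i)$ and $(\psi_i,\nabla_i)$ of functors between $\cD(B_i)$ and $\cD(A)$:
\begin{align*}
\Delta_i&=-\Lo_{B_i}e_iA_i,& \phi_i&=\RHom_A(e_iA_i,-),\\
\nabla_i&=\RHom_{B_i}(A_ie_i,-),& \psi_i&=-\Lo_AA_ie_i .
\end{align*}
By Lemma \ref{finite}(1), $\nabla_i$ is exact on modules if $J_i$ is right projective, and $\Delta_i$ is exact on modules if $J_i$ is left projective.

In inductive arguments we take $e=e_n$, and a bar marks the objects attached to $\bA=A_{n-1}$. Then $\Delta_n=j_!$, $\nabla_n=j_*$ and $\phi_n=\psi_n=j^*$. For $i<n$ we have $\Delta_i=\iota_*\overline\Delta_i$, $\nabla_i=\iota_*\overline\nabla_i$, $\psi_i=\overline\psi_i\iota^*$ and $\phi_i=\overline\phi_i\iota^!$.

\begin{lemma}\label{filtration}
Let $A$ be stratified.
\begin{enumerate}
\item Every $X\in\cD(A)$ is an iterated extension of the objects $\Delta_i\psi_iX$, and also of the objects $\nabla_i\phi_iX$, where $1\le i\le n$.
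\item $\RHom_A(X,Y)$ is an iterated extension of the $\RHom_{B_i}(\psi_iX,\phi_iY)$.
\item If all layers are right finite, then $\Delta_i$ and $\psi_i$ preserve $\cP$. If all layers are left finite, then $\nabla_i$ and $\phi_i$ preserve $\cI$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) follow by induction on $n$ from \eqref{triangles} and Lemma \ref{finite}, respectively. Part (2) follows from (1) by adjunction.
\end{proof}

\subsection{Characteristic silting and cosilting complexes}

The following definition is an instance of gluing silting objects along recollements, for which see \cite{LVY}. A related notion for dg algebras is studied in \cite{AT}.

\begin{definition}
Let $A$ be stratified and let $U=(U_i)$ be a family of tilting $B_i$-modules. An object $T\in\cD^b(A)$ is a \emph{characteristic silting complex of type $U$} if
\[
\thick T=\cP(A),\qquad \psi_iT\in\cL(U_i),\qquad \phi_iT\in U_i^\perp\qquad\text{for all }i.
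\]
Let $V=(V_i)$ be a family of cotilting $B_i$-modules. An object $C\in\cD^b(A)$ is a \emph{characteristic cosilting complex of type $V$} if
\[
\thick C=\cI(A),\qquad \psi_iC\in{}^\perp V_i,\qquad \phi_iC\in\cR(V_i)\qquad\text{for all }i.
\]
\end{definition}

The duality $D$ exchanges the two notions for $A$ and $A^{\op}$. So the next two propositions have dual versions, which we use freely.

\begin{proposition}\label{existence}
Let $A$ be stratified and let $U$ be a family of tilting $B_i$-modules. A characteristic silting complex $T$ of type $U$ exists if and only if all layers are right finite. It satisfies $\Hom(T,T[p])=0$ for $p>0$, and $\add T$ depends only on $U$.
\end{proposition}

\begin{proof}
If $T$ and $T'$ have type $U$, then $\Hom(T,T'[p])=0$ for $p>0$ by Lemma \ref{filtration}(2). By symmetry and Lemma \ref{silting}(1), $\add T=\add T'$. If $T$ exists, then $A\in\thick T$ gives $A_ie_i=\psi_iA\in\cP(B_i)$, so $J_i$ is right finite.

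Conversely, let all layers be right finite. For $n=1$ take $T=U_1$. For $n>1$ let $\bT$ be a characteristic silting complex for $\bA$ of type $(U_i)_{i<n}$. Since $\bA\in\cP(A)$, the object $Z=\iota^!j_!U_n$ lies in $\cD^b(\bA)$. Choose a triangle $L\xrightarrow{g}Z[1]\to R[1]\to$ with $L\in\cL(\bT)$ and $R\in\bT^\perp$. Complete the map adjoint to $g$ to a triangle
\[
j_!U_n\to T'\to\iota_*L\to j_!U_n[1].
\]
Then $j^*T'\cong U_n$, $\iota^*T'\cong L$ and $\iota^!T'\cong R$. We claim that $T=\iota_*\bT\oplus T'$ has the required properties.

The conditions for $i=n$ hold because $j^*T\cong U_n$. Let $i<n$. Then $\psi_iT'=\overline\psi_iL$ lies in $\cL(U_i)$, because $\overline\psi_i\bT$ does. The object $\overline\Delta_iU_i$ lies in $\cP(\bA)$, and by adjunction it lies in ${}^\perp\bT$. Hence it lies in $\cL(\bT)$, and
\[
\Hom(U_i,\phi_iT'[p])\cong\Hom(\overline\Delta_iU_i,R[p])=0\qquad\text{for }p>0.
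\]
Finally, $T\in\cP(A)$, and $\thick T$ contains $\bA$ and $j_!U_n$. It therefore contains $j_!(Ae)=AeA$, and hence $A$.
\end{proof}

\begin{proposition}\label{classical}
Let $A$ be standardly stratified and let $T$ be a characteristic silting complex of type $(B_i)$. Then $T$ is a module, each $\psi_iT$ is a projective module and each $\phi_iT$ is a module. Up to multiplicities, $T$ is the characteristic tilting module of \cite{AHLU,Fr}.
\end{proposition}

\begin{proof}
Since $\Delta_iB_i=e_iA_i$ is a module, $\Delta_i$ sends $\cL(B_i)$ into $\cD^{\ge0}$. Since $\nabla_i$ is exact, it sends $B_i^\perp=\cD^{\le0}$ into $\cD^{\le0}$. By Lemma \ref{filtration}(1), $T$ is a module, hence a tilting module.

It follows that $\phi_iT\in\cD^{\ge0}$, so $\phi_iT$ is a module. Also $\psi_iT\in\cL(B_i)\cap\cD^{\le0}=\add B_i$. By Lemma \ref{filtration}(1) again, $T$ is filtered by standard modules, that is, by summands of the $e_iA_i$. It is also filtered by proper costandard modules, that is, by images of simple modules under the $\nabla_i$. These properties determine the characteristic tilting module up to multiplicities.
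\end{proof}

Dually, if all layers are left projective, the characteristic cosilting complex of type $(DB_i)$ is the usual characteristic cotilting module. Over a local algebra every tilting module is free and every cotilting module is injective. So for a properly stratified algebra the definition gives nothing besides the two classical modules.

\section{A characterisation of Gorenstein stratified algebras}

We first treat a single layer. Part (1) of the next lemma is a case of a result of Qin and Han \cite{QH}. Part (2) should be compared with the lifting of half recollements in \cite[Section 4]{CCK}, where $A$, $B$ and $\bA$ are assumed to be Gorenstein.

\begin{lemma}\label{step}
Let $AeA$ be a stratifying ideal.
\begin{enumerate}
\item If $A$ is Gorenstein and $AeA$ is finite on both sides, then $B$ and $\bA$ are Gorenstein.
\item Let $A$ be one-sided Gorenstein, and let $B$ and $\bA$ satisfy {\rm(GS)}. Suppose that $AeA$ is finite on one side or that $B$ satisfies {\rm(AR)}. Then $A$ is Gorenstein and $AeA$ is finite on both sides.
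\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{finite} throughout. Suppose that $\cI(A)\subseteq\cP(A)$. Then the following two implications hold.
\begin{itemize}
\item[(a)] If $AeA$ is right finite, then $D(eA)=j^*DA$ lies in $\cP(B)$, and so does its summand $DB$.
\item[(b)] If $AeA$ is left finite, then $D\bA\in\cI(A)\subseteq\cP(A)$, so $D\bA\in\cP(\bA)$.
\end{itemize}
Applying these to $A$ and $A^{\op}$ proves (1).

For (2), we may pass to $A^{\op}$ and assume that $\cI(A)\subseteq\cP(A)$. We first show that $AeA$ is left finite. If it is right finite, then $B$ is Gorenstein by (a) and (GS). Hence $D(eA)\in\cP(B)=\cI(B)$, as required.

Suppose instead that $B$ satisfies (AR). Applying $j^*$ to $DA\in\thick A$ gives $D(eA)\in\thick(Ae)$. On the other hand,
\[
\Ext^p_B(Ae,D(eA))\cong D\Tor^B_p(Ae,eA)=0\qquad\text{for }p>0.
\]
Therefore $\Ext_B^p(D(eA),D(eA))=0$ for $p\gg0$. So the left $B$-module $eA$ has no self-extensions in high degrees. It has $B$ as a summand, so it has finite projective dimension by (AR). Thus $AeA$ is left finite in every case.

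By (b) and (GS), $\bA$ is Gorenstein. Hence $\iota_*\cP(\bA)=\iota_*\cI(\bA)\subseteq\cI(A)\subseteq\cP(A)$, and $AeA$ is right finite. By (a) and (GS), $B$ is Gorenstein.

It remains to show that $A\in\cI(A)$. Consider the triangle $\iota_*\iota^!A\to A\to j_*j^*A\to$. Since $j^*A\in\cP(B)=\cI(B)$, the third term lies in $\cI(A)\subseteq\cP(A)$. So the first term lies in $\cP(A)$, and $\iota^!A\in\cP(\bA)=\cI(\bA)$. Both outer terms now lie in $\cI(A)$, and hence so does $A$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a stratified algebra. The following are equivalent:
\begin{enumerate}
\item Some characteristic silting complex is a characteristic cosilting complex.
\item All strata are Gorenstein, and for every family $U$ of tilting $B_i$-modules the characteristic silting and cosilting complexes of type $U$ exist and are the same.
\item $A$ is Gorenstein and all layers are finite on both sides.
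\end{enumerate}
Suppose that for each $i$, either $J_i$ is finite on at least one side and $B_i$ satisfies {\rm(GS)}, or $B_i$ satisfies {\rm(AR)}. Then these conditions are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{3}
\item $A$ is Gorenstein.
\item $A$ is one-sided Gorenstein.
\end{enumerate}
If $A$ is mixed stratified and {\rm(1)} holds, the complex in {\rm(1)} can be chosen to be a module. If $A$ is fully stratified and {\rm(1)} holds, all complexes in {\rm(2)} are modules.
\end{theorem}

\begin{proof}
Clearly (2) implies (1). If $T$ is as in (1), then $\cP(A)=\thick T=\cI(A)$, and the layers are finite on both sides by Proposition \ref{existence} and its dual. So (1) implies (3).

Assume (3). By Lemma \ref{step}(1) and descending induction, all $A_i$ and $B_i$ are Gorenstein. So each tilting module $U_i$ is also cotilting, and both kinds of complexes of type $U$ exist. Let $X\in\cP(A)=\cI(A)$. By Lemma \ref{filtration}(3), both $\psi_iX$ and $\phi_iX$ lie in $\cP(B_i)=\cI(B_i)=\thick U_i$. Lemma \ref{silting}(1) gives
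\[
\psi_iX\in\cL(U_i)\iff\psi_iX\in{}^\perp U_i,\qquad
\phi_iX\in U_i^\perp\iff\phi_iX\in\cR(U_i).
\]
Hence the two definitions impose the same conditions on $X$. This proves (2).

Clearly (3) implies (4), and (4) implies (5). Under the additional hypothesis we prove that (5) implies (3), by induction on $n$. All strata satisfy (GS), which settles the case $n=1$. For $n>1$, the induction hypothesis shows that $\bA$ satisfies (GS). By Lemma \ref{step}(2), $A$ is Gorenstein and $J_n$ is finite on both sides. By Lemma \ref{step}(1), $\bA$ is Gorenstein. The induction hypothesis now applies to the remaining layers.

For the last two statements, assume (2) and let $T$ have type $U$. Suppose that all $\Delta_iU_i$ and $\nabla_iU_i$ are modules. Since $\psi_iT\in\cL(U_i)$ and $\phi_iT\in\cR(U_i)$, we get $\Delta_i\psi_iT\in\cD^{\ge0}$ and $\nabla_i\phi_iT\in\cD^{\le0}$. So $T$ is a module by Lemma \ref{filtration}(1). The supposition holds at $i$ for $U_i=B_i$ if $J_i$ is right projective, for $U_i=DB_i$ if $J_i$ is left projective, and for every $U_i$ if $J_i$ is both.
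\end{proof}

\begin{corollary}\label{local}
Let $A$ be stratified by primitive idempotents. Suppose that for each $i$, either $J_i$ is projective on at least one side or $B_i$ satisfies {\rm(AR)}. Then $A$ is Gorenstein if and only if it is properly stratified and its basic characteristic tilting and cotilting modules coincide.
\end{corollary}

\begin{proof}
The strata are local. So they satisfy (GS), and by Lemma \ref{finite}(1) a layer that is finite on one side is projective on that side. Now apply Theorem \ref{main} and Proposition \ref{classical}.
\end{proof}

\begin{remark}
For general strata, ``finite'' cannot be replaced by ``projective'' in condition (3). Let $B$ be hereditary and let $M$ be a non-projective left $B$-module. The algebra $\left(\begin{smallmatrix}B&M\\0&K\end{smallmatrix}\right)$ has finite global dimension and is standardly stratified with $B_2=B$ and $B_1=K$. It is not fully stratified, so it has no characteristic cotilting module in the classical sense. Nevertheless, its characteristic tilting module is a characteristic cosilting complex of type $(B_i)$.
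\end{remark}

\subsection{The distance between the two characteristic modules}

For a fully stratified algebra, the classical modules $T$ and $C$ have types $(B_i)$ and $(DB_i)$. These types differ unless the strata are selfinjective. The next result measures how far apart $T$ and $C$ are.

\begin{theorem}\label{distance}
Let $A$ be fully stratified, with characteristic tilting module $T$ and characteristic cotilting module $C$. Let $r$ be the least length of an $\add T$-resolution of $C$, and $s$ the least length of an $\add C$-coresolution of $T$. Then $A$ is Gorenstein if and only if $r$ and $s$ are finite, and in this case
\[
r=s=\max_i\Gdim B_i .
\]
\end{theorem}

\begin{proof}
If $r$ and $s$ are finite, then $\cP(A)=\thick T=\thick C=\cI(A)$.

Conversely, let $A$ be Gorenstein. The strata are Gorenstein by Theorem \ref{main}, and we put $d=\max_i\Gdim B_i$. Let $\delta=\delta(A)$ be the least non-negative integer with $\Ext^p_A(C,T)=0$ for all $p>\delta$. By Proposition \ref{classical} and its dual, $\psi_iT$ is projective and $\phi_iT$, $\psi_iC$, $\phi_iC$ are modules. So $C\in T^\perp$ by Lemma \ref{filtration}(2).

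Every module in $T^\perp$ is a quotient of a module in $\add T$. Taking right $\add T$-approximations therefore gives exact sequences $0\to C_{p+1}\to T_p\to C_p\to0$ with $C_0=C$, $T_p\in\add T$ and $C_p\in T^\perp$. Since $\Ext^1(C_p,C_{p+1})\cong\Ext^{p+1}(C,C_{p+1})$ and $\pd C<\infty$, these sequences eventually split. Hence $r$ is finite.

Dimension shifting along a shortest resolution gives $\delta\le r$. If $r>0$, the leftmost short exact sequence of that resolution does not split, so $\Ext^r(C,T)\ne0$. Thus $r=\delta$, and dually $s=\delta$.

By Lemma \ref{filtration}(3), the module $\psi_iC$ has finite projective dimension, and this dimension is at most $d$. So $\RHom_{B_i}(\psi_iC,\phi_iT)\in\cD^{\le d}$, and $\delta\le d$ by Lemma \ref{filtration}(2).

For the opposite inequality, choose $m$ with $\Gdim B_m=d$. Use the representatives $T$ and $C$ constructed in Proposition \ref{existence} and its dual. They contain the corresponding modules of $A_m$ as summands, so $\delta(A_m)\le\delta(A)$. We may therefore assume that $m=n$. Then $j^*T=B_n$ and $j^*C=DB_n$, and \eqref{triangles} gives a triangle
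\[
\RHom_A(\iota_*\iota^*C,T)\to\RHom_A(C,T)\to\RHom_{B_n}(DB_n,B_n)\to .
\]
The first term is an iterated extension of the $\RHom_{B_i}(\psi_iC,\phi_iT)$ with $i<n$, so it has no cohomology in degree $d+1$. Hence $\Ext^d_A(C,T)$ maps onto $\Ext^d_{B_n}(DB_n,B_n)$. The latter is non-zero because $\pd DB_n=d$.
\end{proof}

\section{The hypotheses on the strata and on the layers}

\subsection{The Gorenstein symmetry conjecture}

A triangular matrix algebra $\left(\begin{smallmatrix}B&M\\0&H\end{smallmatrix}\right)$ is standardly stratified with $B_2=B$ and $B_1=H$. When $B$ and $H$ are Gorenstein, it is Gorenstein if and only if $M$ has finite projective dimension on both sides \cite[Theorem 3.3]{Che}. Without that assumption on $B$ and $H$, it is known that one diagonal block of a Gorenstein triangular matrix algebra is Gorenstein if and only if the other is, see \cite[Lemma 3.1]{Wan}. We determine exactly which algebras occur as the block $B$. The proof regards complexes of fixed length as modules, a standard device studied for example in \cite{BSZ}.

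\begin{theorem}\label{realisation}
For a non-zero algebra $B$ the following are equivalent:
\begin{enumerate}
\item The right module $DB$ has finite projective dimension, that is, $\id{}_BB<\infty$.
\item There is a Gorenstein algebra of the form $\left(\begin{smallmatrix}B&M\\0&H\end{smallmatrix}\right)$.
\item There is a Gorenstein algebra $A$ with a right finite stratifying ideal $AeA$ such that $eAe\cong B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by (a) in the proof of Lemma \ref{step}. Assume (1) and put $d=\pd DB$.

\emph{Step 1: two complexes over a selfinjective algebra.}
Let
\[
\Lambda=\begin{pmatrix}B&DB\\DB&B\end{pmatrix},
\]
where the product of two off-diagonal entries is zero. This is the twofold trivial extension of $B$. It is a Frobenius algebra: a Frobenius form is obtained by evaluating both off-diagonal entries at $1$ and adding the results. Let $e$ and $f$ be the two diagonal idempotents, and let $\cK$ be the bounded homotopy category of projective $\Lambda$-modules.

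Choose a projective resolution $P\to f\Lambda e=DB$ of length $d$ over $e\Lambda e=B$. Let $G$ be the cone of the induced map $P\otimes_Be\Lambda\to f\Lambda$. Then $G$ is concentrated in degrees $-d-1,\dots,0$. Its term in degree $0$ is $f\Lambda$, and its other terms lie in $\add e\Lambda$. The complex $Ge$ is exact, so $\Hom_\cK(e\Lambda,G[p])=0$ for all $p$. It follows that
\[
\Hom_\cK(G,G[p])\cong\Hom_\cK(f\Lambda,G[p])=0\qquad\text{for }p>0.
\]
Put $m=d+2$ and $X=e\Lambda[m]$. For $p>0$, degree reasons give $\Hom_\cK(G,X[p])=0$ and $\Hom_\cK(X,X[p])=0$. Altogether,
\begin{equation}\label{presilting}
\Hom_\cK(X\oplus G,(X\oplus G)[p])=0\qquad\text{for }p>0.
\end{equation}

\emph{Step 2: complexes as modules.}
Let $Q$ be the path algebra of a linearly oriented quiver with $m+1$ vertices, modulo the square of its radical. Put $\Gamma=\Lambda\otimes_KQ$. We identify $\Gamma$-modules with complexes of $\Lambda$-modules concentrated in degrees $-m,\dots,0$. Since $\Lambda$ is selfinjective and $Q$ has finite global dimension, $D\Gamma=D\Lambda\otimes_KDQ$ has finite projective dimension on both sides. So $\Gamma$ is Gorenstein.

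For a projective $\Lambda$-module $N$ and $0\le p\le m$, let $N\langle p\rangle$ be the $\Gamma$-module with $N$ in degree $-p$ and zero elsewhere. Let $E$ be the direct sum of the $m$ complexes $\Lambda\xrightarrow{1}\Lambda$ that fit into the given range of degrees. Then $\Gamma\cong E\oplus\Lambda\langle0\rangle$ as $\Gamma$-modules. For $1\le p\le m$ there is an exact sequence
\begin{equation}\label{discs}
0\to N\langle p-1\rangle\to E'\to N\langle p\rangle\to0\qquad\text{with }E'\in\add E.
\end{equation}
Hence every complex with projective terms has finite projective dimension over $\Gamma$. For two such complexes $Y$ and $Z$ we claim that
\begin{equation}\label{exthom}
\Ext^p_\Gamma(Y,Z)\cong\Hom_\cK(Y,Z[p])\qquad\text{for }p\ge1.
\end{equation}
For $p=1$ this is the usual classification of degreewise split extensions. For $p>1$ choose an exact sequence $0\to Y'\to F\to Y\to0$ with $F$ projective over $\Gamma$. It splits degreewise, so $Y'$ has projective terms and the sequence gives a triangle in $\cK$. Since $E$ is contractible and $Z$ vanishes in positive degrees, $\Hom_\cK(F,Z[t])=0$ for $t>0$. So each side of \eqref{exthom} is unchanged when $(Y,p)$ is replaced by $(Y',p-1)$. The claim follows by induction.

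\emph{Step 3: a tilting module.}
Consider the $\Gamma$-module $W=X\oplus G\oplus E$, where $X=e\Lambda\langle m\rangle$. It has finite projective dimension, and it has no self-extensions by \eqref{presilting} and \eqref{exthom}. By \eqref{discs}, $\thick W$ contains all $e\Lambda\langle p\rangle$. The module $G$ is filtered by $f\Lambda\langle0\rangle$, which occurs once, and by modules in the additive closure of the $e\Lambda\langle p\rangle$. So $\thick W$ contains $f\Lambda\langle0\rangle$, and hence $\Gamma$. Thus $W$ is a tilting module. The algebra $A=\End_\Gamma(W)$ is derived equivalent to $\Gamma$, and is therefore Gorenstein.

Finally, $\End_\Gamma(X)=e\Lambda e=B$. A map of complexes out of $X$ takes values in the cycles of degree $-m$. The complex $G$ vanishes in that degree, and the differential of $E$ is injective there. Hence $\Hom_\Gamma(X,G\oplus E)=0$, and
\[
A\cong\begin{pmatrix}B&\Hom_\Gamma(G\oplus E,X)\\0&\End_\Gamma(G\oplus E)\end{pmatrix}.\qedhere
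\]
\end{proof}

\begin{corollary}\label{equivalence}
For a fixed field $K$ the following are equivalent:
\begin{enumerate}
\item Every algebra satisfies {\rm(GS)}.
\item Conditions {\rm(1)--(5)} of Theorem \ref{main} are equivalent for every stratified algebra each of whose layers is finite on at least one side.
\item The characteristic tilting module of every Gorenstein standardly stratified algebra is a characteristic cosilting complex.
\item The diagonal blocks of every Gorenstein triangular matrix algebra are Gorenstein.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{main}, (1) implies (2). By Proposition \ref{classical}, (2) implies (3). Under (3), every Gorenstein triangular matrix algebra satisfies condition (1) of Theorem \ref{main}, so its strata are Gorenstein. This gives (4).

Assume (4) and let $B$ be one-sided Gorenstein. Replacing $B$ by $B^{\op}$ if necessary, we have $\pd DB<\infty$. By Theorem \ref{realisation}, $B$ is a diagonal block of a Gorenstein triangular matrix algebra. So $B$ is Gorenstein.
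\end{proof}

\begin{remark}
A proof of the Gorenstein symmetry conjecture is announced in \cite{Li}. It relies on Corollary 2.5 of that preprint, which states that if a set $\mathcal X$ of modules contains the regular module, then every simple module in its double $\Ext^1$-orthogonal is a summand of a member of $\mathcal X$. This fails for $R=K[x]/(x^3)$ and $\mathcal X=\{R,R/(x^2)\}$, because $R\oplus K$ is an extension of $R/(x^2)$ by itself. We therefore regard the conjecture as open. None of our proofs depends on its status.
\end{remark}

\subsection{Gorenstein algebras without characteristic complexes}

Schulz \cite{Sch} found a non-projective module over a quantum exterior algebra whose self-extensions vanish in all degrees above one. That algebra therefore fails (AR). We use a version of his module with coefficients in a symmetric algebra.

\begin{theorem}\label{counter}
Suppose that $K^\times$ contains an element $q$ of infinite order. Let $S$ be a local symmetric algebra, let $t$ lie in its radical, and put $Z=\{s\in S\mid st=ts\}$. Then there is a Gorenstein algebra $A$, stratified by two primitive idempotents, such that:
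\begin{enumerate}
\item $\Gdim A\le2$, the stratum $B_2$ is a local Frobenius algebra, and $B_1\cong Z$.
\item The layer $J_2$ has infinite projective dimension on both sides.
\end{enumerate}
In particular, $A$ has no characteristic silting or cosilting complex.
\end{theorem}

\begin{proof}
Let $\Lambda=S\otimes_KK\langle x,y\rangle/(x^2,y^2,yx+qxy)$. This algebra is local, and it is free over $S$ on $1,x,y,xy$. Let $\sigma$ be a symmetrising form on $S$. Applying $\sigma$ to the coefficient of $xy$ gives a Frobenius form $\lambda$ on $\Lambda$.

Put $u=1+t$ and $z_p=x+q^puy$ for $p\in\mathbb Z$. For $b=s_0+s_1x+s_2y+s_3xy$ we have
\begin{equation}\label{product}
z_pb=s_0x+q^pus_0y+(s_2-q^{p+1}us_1)xy .
\end{equation}
So the right annihilator of $z_p$ is $z_{p+1}\Lambda$. We obtain an exact complex $F$ with $F_p=\Lambda$ for all $p\in\mathbb Z$, in which $F_{p+1}\to F_p$ is left multiplication by $z_p$. It is a complete resolution of the module
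\[
N=\Lambda/z_0\Lambda\cong z_{-1}\Lambda,
\]
which is indecomposable and not projective. Put $G=\Lambda\oplus N$ and $A=\End_\Lambda(G)$. Let $e=e_2$ be the projection onto $\Lambda$, and let $e_1=1-e$. Write $(-)^*=\Hom_\Lambda(-,\Lambda)$. Then $eAe=\Lambda$, $Ae=G$ and $eA=G^*$.

\emph{Step 1: the ideal $AeA$ is stratifying.}
As a vector space $N=S\oplus Sy$, and $sx=-usy$ holds in $N$ for $s\in S$. The differential of $\Hom_\Lambda(F,N)$ from degree $p$ to degree $p+1$ is right multiplication by $z_p$ on $N$. It is given by
\[
s+s'y\mapsto\theta_p(s)y,\qquad \theta_p(s)=q^psu-us=(q^p-1)s+q^pst-ts .
\]
Left and right multiplication by $t$ are commuting nilpotent operators, so $\theta_p$ is bijective for $p\ne0$. The cohomology of $\Hom_\Lambda(F,N)$ in degree $p$ is
\[
H^p=\ker\theta_p\oplus\operatorname{coker}\theta_{p-1}.
\]
It vanishes for $p<0$, and $H^0=Z$.

Since $\Lambda$ is selfinjective, $\cdots\to F_{-2}^*\to F_{-1}^*\to N^*\to0$ is a projective resolution. Moreover $N\otimes_\Lambda F_p^*\cong\Hom_\Lambda(F_p,N)$. Hence $\Tor^\Lambda_p(N,N^*)\cong H^{-p-1}=0$ for $p>0$. The natural map $N\otimes_\Lambda N^*\to\End_\Lambda(N)$ has kernel $H^{-1}=0$ and cokernel $H^0$. The other three components of $G\otimes_\Lambda G^*\to A$ are bijective. So $AeA$ is stratifying, and $A/AeA\cong H^0$.

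Left multiplication by $Z$ on $N$ defines an algebra homomorphism $Z\to A/AeA$, which is bijective by the description of $H^0$. Neither $N$ nor $N^*$ is projective over the local algebra $\Lambda$, so (2) follows from Lemma \ref{finite}(1).

\emph{Step 2: the algebra $A$ is Gorenstein.}
We first show that $\tau N\cong N$. The isomorphism $\Lambda\to D\Lambda$, $a\mapsto\lambda(a\,\cdot\,)$, identifies $\tau N=D(\Lambda/\Lambda z_0)$ with $\{a\in\Lambda\mid\lambda(a\Lambda z_0)=0\}$. For $b$ as above, \eqref{product} and the symmetry of $\sigma$ give
\[
\lambda(bz_0)=\sigma(s_1u-qs_2)=-q\,\lambda(z_{-2}b).
\]
So $\tau N$ is the right annihilator of $z_{-2}$, which is $z_{-1}\Lambda\cong N$.

The rest is the usual argument for $\tau$-stable generator-cogenerators, compare \cite{IS}. Let $\nu$ be the Nakayama functor of $\Lambda$. The injective $A$-module $D\Hom_\Lambda(\Lambda,G)\cong\Hom_\Lambda(G,\nu\Lambda)$ is projective. The other indecomposable injective module has the projective resolution
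\begin{multline*}
0\to\Hom_\Lambda(G,\tau N)\to\Hom_\Lambda(G,\nu F_1)\\
\to\Hom_\Lambda(G,\nu F_0)\to D\Hom_\Lambda(N,G)\to0 .
\end{multline*}
Hence $\pd DA\le2$. The same argument applies to $A^{\op}=\End_{\Lambda^{\op}}(DG)$, since $\tau DN\cong D\tau^{-1}N\cong DN$. This proves (1). The last assertion follows from (2) and Proposition \ref{existence}.
\end{proof}

\begin{example}\label{dihedral}
For $S=K$ we obtain a ten-dimensional algebra $A$. It is Gorenstein and both of its strata are local Frobenius algebras, yet it is not mixed stratified for the given order. So the hypothesis on the layers in Theorem \ref{main} and Corollary \ref{local} is needed even when every algebra involved is Gorenstein.

Next let $S=K\langle a,b\rangle/(a^2,b^2,abab-baba)$ and $t=a$. This is an eight-dimensional local symmetric algebra, with symmetrising form given by the coefficient of $abab$. The centraliser $Z$ has the basis
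\[
1,\quad a,\quad ab+ba,\quad aba,\quad bab,\quad abab .
\]
Both $aba$ and $abab$ lie in its socle. So the local algebra $Z$ is not selfinjective, and hence not Gorenstein. Thus the quotient of a Gorenstein algebra by a stratifying ideal need not be Gorenstein. For properly stratified Gorenstein algebras, it is shown in \cite{CM} that the quotients $A_i$ are Gorenstein and the strata are Frobenius. Both statements fail here.
\end{example}

\begin{example}
The corner algebra can fail to be Gorenstein at the same time. Keep the second choice of $S$ and $t$, and put
\[
A'=\begin{pmatrix}K&e_1A\\0&A\end{pmatrix},\qquad e'=\begin{pmatrix}1&0\\0&e_2\end{pmatrix}.
\]
By the criterion of \cite[Theorem 3.3]{Che} recalled above, $A'$ is Gorenstein and $e'A'e'=\left(\begin{smallmatrix}K&N\\0&\Lambda\end{smallmatrix}\right)$ is not. We have $A'/A'e'A'\cong Z$. The restriction functors $\cD(Z)\to\cD(A)\to\cD(A')$ are fully faithful, so $A'e'A'$ is stratifying. Hence $A'$ is a Gorenstein stratified algebra with two strata, neither of which is Gorenstein.
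\end{example}

\begin{thebibliography}{AHLU}

\bibitem[AT]{AT} T.~Adachi and M.~Tsukamoto, \emph{Dlab--Ringel standardization in algebraic triangulated categories}, arXiv:2611.11434.

\bibitem[ADL]{ADL} I.~\'Agoston, V.~Dlab and E.~Luk\'acs, \emph{Stratified algebras}, C. R. Math. Acad. Sci. Soc. R. Can. 20 (1998), 22--28.

\bibitem[AHLU]{AHLU} I.~\'Agoston, D.~Happel, E.~Luk\'acs and L.~Unger, \emph{Standardly stratified algebras and tilting}, J. Algebra 226 (2000), 144--160.

\bibitem[AI]{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012), 633--668.

\bibitem[AR]{AR} M.~Auslander and I.~Reiten, \emph{Applications of contravariantly finite subcategories}, Adv. Math. 86 (1991), 111--152.

\bibitem[BSZ]{BSZ} R.~Bautista, M.~J. Souto Salorio and R.~Zuazua, \emph{Almost split sequences for complexes of fixed size}, J. Algebra 287 (2005), 140--168.

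\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, \emph{Semi-infinite highest weight categories}, Mem. Amer. Math. Soc. 293 (2024); arXiv:1808.08022.

\bibitem[Che]{Che} X.-W. Chen, \emph{Singularity categories, Schur functors and triangular matrix rings}, Algebr. Represent. Theory 12 (2009), 181--191.

\bibitem[CCK]{CCK} Y.~Chen, T.~Cruz and S.~Koenig, \emph{Stratified algebras, stratifying recollements and Iwanaga--Gorenstein algebras}, arXiv:2611.41394.

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall and L.~Scott, \emph{Stratifying endomorphism algebras}, Mem. Amer. Math. Soc. 124 (1996), no.~591.

\bibitem[CM]{CM} T.~Cruz and R.~Marczinzik, \emph{On properly stratified Gorenstein algebras}, J. Pure Appl. Algebra 225 (2021); arXiv:2101.11899.

\bibitem[Fr]{Fr} A.~Frisk, \emph{Dlab's theorem and tilting modules for stratified algebras}, J. Algebra 314 (2007), 507--537.

\bibitem[Hap]{Hap} D.~Happel, \emph{On Gorenstein algebras}, in: Representation theory of finite groups and finite-dimensional algebras, Progr. Math. 95, Birkh\"auser, 1991, 389--404.

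\bibitem[IS]{IS} O.~Iyama and \O.~Solberg, \emph{Auslander--Gorenstein algebras and precluster tilting}, Adv. Math. 326 (2018), 200--240.

\bibitem[Li]{Li} W.~Li, \emph{On a proof of the Gorenstein Symmetry Conjecture}, arXiv:2607.28011.

\bibitem[LVY]{LVY} Q.~Liu, J.~Vit\'oria and D.~Yang, \emph{Gluing silting objects}, Nagoya Math. J. 216 (2014), 117--151.

\bibitem[MO]{MO} V.~Mazorchuk and S.~Ovsienko, \emph{Finitistic dimension of properly stratified algebras}, Adv. Math. 186 (2004), 251--265.

\bibitem[QH]{QH} Y.~Qin and Y.~Han, \emph{Reducing homological conjectures by $n$-recollements}, Algebr. Represent. Theory 19 (2016), 377--395.

\bibitem[Sch]{Sch} R.~Schulz, \emph{Boundedness and periodicity of modules over QF rings}, J. Algebra 101 (1986), 450--469.

\bibitem[Wan]{Wan} R.~Wang, \emph{Gorenstein triangular matrix rings and category algebras}, arXiv:1412.8278.

\end{thebibliography}

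\end{document}
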